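# All-Orders Density Expansion for the Reaction kA→ℓA below the Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Below $d_c=2/(k-1)$, Lee's renormalization group theory predicts that the reaction $kA\to\ell A$ has density proportional to $t^{-d/2}$, with a universal amplitude. For $k\ge3$ no Euclidean lattice lies in this range, and the prediction has remained formal. We prove it on the hierarchical lattice, whose spectral dimension $d$ is a continuous parameter, for every $k\ge3$ and $0\le\ell<k$. The exponent is $d/2$ for all $0<d<d_c$. The amplitude has an asymptotic expansion to all orders in $\epsilon^{1/(k-1)}$, where $\epsilon=d_c-d$, and every coefficient is independent of the reaction rate and the initial density. The first two coefficients are given explicitly. The second oscillates periodically in $\ln t$.

## 1. Introduction

In high dimensions the density of particles that diffuse and react $k$ at a time follows the rate equation $\dot n=-\Gamma n^k$. Below $d_c=2/(k-1)$ it is expected to decay as $t^{-d/2}$ instead [1]. Building on Peliti's field theory [2], Lee [3] argued that the amplitude of this decay is universal and can be expanded in $\epsilon^{1/(k-1)}$. He found the first term for all $k$ and the second for $k=2,3$. For $3A\to\emptyset$ his result is

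$$A_3=\Big(\frac{\sqrt3}{12\pi\epsilon}\Big)^{1/2}+\frac{9\sqrt{2\pi}}{64}+O(\epsilon^{1/2}).\tag{1}$$

For $k\ge3$ such formulas are defined by continuing Feynman integrals to $d<1$. To turn them into statements about particles one needs a walk whose return probability decays more slowly than $t^{-1/2}$. On an abelian group, any jump of infinite order rules this out. We therefore work on the standard torsion example, the hierarchical lattice of order $M\ge2$. It has return probability of order $t^{-d/2}$ for any prescribed $d$, and is self-similar under $t\to\theta t$ with $\theta=M^{2/d}$.

Fix $k\ge3$, $0\le\ell<k$ and $M$, and put $a=1/(k-1)$ and $r=k-\ell$. Let $\lambda$ be the reaction rate and $n_0$ the Poisson initial density. We prove two results.

**Theorem 1.** *For every $0<d<d_c$ there are constants $0<c<C<\infty$, independent of $\lambda,n_0>0$, such that for all large $t$*

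$$c\,t^{-d/2}\le n(t)\le C\,t^{-d/2}.\tag{2}$$

**Theorem 2.** *There are continuous functions $\alpha_0,\alpha_1,\dots$ of period one, depending only on $k,\ell,M$, with the following property. For each $J$ there are $\epsilon_J>0$ and $C_J$ such that, for $0<\epsilon<\epsilon_J$ and all $\lambda,n_0>0$,*

$$\limsup_{t\to\infty}\Big|t^{d/2}n(t)-\sum_{m=0}^{J}\alpha_m(\log_\theta t)\,\epsilon^{(m-1)a}\Big|\le C_J\,\epsilon^{Ja}.\tag{3}$$

Each $\alpha_m$ is the exponentially convergent limit of an explicit finite sum of diagrams. Let $p_s$ be the transition kernel at $d=d_c$, and let $\theta_c=M^{k-1}$. Then

$$\alpha_0=\Big(\frac{2a^2k!\,\mathcal B}{r}\Big)^{a},\qquad \mathcal B=\lim_{S\to\infty}\frac1{\ln S}\int_0^S\sum_xp_s(x)^k\,ds,\tag{4}$$

and, with $z_n=a-2\pi in/\ln\theta_c$,

$$\alpha_1(\phi)=\frac{\pi ka(k+\ell-1)\Gamma(2+a)(1-M^{-1})}{2\ln\theta_c}\sum_{n\in\mathbb Z}\frac{2^{-z_n}\,e^{2\pi in\phi}}{\sin(\pi z_n)\,(1+a-z_n)\,\Gamma(3+a-z_n)}.\tag{5}$$

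No Fourier coefficient in (5) vanishes, so for small $\epsilon$ the quantity $t^{d/2}n(t)$ oscillates forever.

Later field-theoretic work has treated the corrections for $k=3$ at $d=d_c$ [4] and for general $k$ above $d_c$ [5]. For $k=2$ there are rigorous asymptotics based on duality [6]. Van den Berg and Kesten [7] justified a renormalized rate equation in high dimensions, and Stephenson [8] extended this to $k$-particle threshold reactions in $d\ge2k+4$. We know of no published theorem for $k\ge3$ below $d_c$, even at leading order. Hierarchical walks and their log-periodic kernels are discussed in [9]. Hierarchical models are also the classical setting for rigorous $\epsilon$ expansions in equilibrium [10].

The exact flow of the coupling and the ordering of diagrams by loops are ideas of [2,3]. Our control of centred moments over short time windows is in the spirit of [7,11]. What has to be added is a bound on the remainder that is uniform as $t\to\infty$, at a coupling which does not tend to zero.

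Section 2 defines the model. Section 3 proves Theorem 1, replaces the system by a weakly coupled one, and shows that the latter stays near its classical density. Section 4 proves Theorem 2, and section 5 compares the result with (1). A fluctuation estimate is deferred to the appendix.

## 2. The Model

Sites are sequences $(x_1,x_2,\dots)$ in $\mathbb Z/M$ with finitely many nonzero entries. The $j$-*block* of a site consists of the $M^j$ sites that agree with it beyond the $j$th entry, and $\Pi_j$ denotes averaging over $j$-blocks.

For each $i\ge1$, at rate $(\theta-1)\theta^{-i}$, a particle makes a jump of *level* $i$, to a uniform site of its $i$-block. If $K_t$ is the highest level used by time $t$, with $K_0=0$, then

$$P_t=e^{t\Delta}=\sum_{j\ge0}\mathbb P(K_t=j)\,\Pi_j,\qquad \mathbb P(K_t\le j)=e^{-t\theta^{-j}}.\tag{6}$$

It follows that the kernel satisfies $p_t(x,y)\le p_t(0)\asymp(1+t)^{-d/2}$, with $p_t(0)$ decreasing. The function $p_t-\Pi_jp_t$ is supported in the $j$-block of the origin and has $\ell^1$ norm at most $2e^{-t\theta^{-j}}$. The motion between $j$-blocks is the same walk slowed by the factor $\theta^j$.

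Give each particle a free trajectory, continued after its death. Each set of $k$ particles has a clock that *rings* at rate $\lambda$ while their trajectories are on one site. If all $k$ are alive at a ring, $r$ of them are chosen at random and removed. In every case a ring leaves at least one member dead. We write $\eta_t(x)$ for the number of living particles at $x$.

A *crossing* of a $b$-block is a jump of level above $b$ that starts or ends in it. The expected number of crossings by living particles up to time $t$ is at most

$$2(M/\theta)^b\int_0^tn(s)\,ds.\tag{7}$$

Since $\theta>M^2$, the same bound for free trajectories shows that all large blocks around a site are almost surely uncrossed up to time $t$. This constructs the infinite system.

The system in a *box* $\Lambda$, which is an $L$-block, is defined by replacing jumps of level above $L$ by jumps of level $L$. Its kernel exceeds $p_t$ on $\Lambda$ by a constant at most $M^{-L}$, and differs from $p_t$ by at most $2t\theta^{-L}$ in $\ell^1$. For $t\le C\theta^L$ it obeys the bounds above.

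Let $\rho_m(t;x_1,\dots,x_m)$ be the expected number of ordered tuples of distinct living particles at the given sites. Write it as $\langle\psi(x_1)\cdots\psi(x_m)\rangle$, and extend the bracket linearly to polynomials $F$ in $\psi$. Applying the generator to $\prod_x(1+z(x))^{\eta(x)}$ and expanding in $z$ gives

$$\partial_t\langle F\rangle=\sum_x\Big\langle\Delta\psi(x)\,\partial_xF-\frac{\lambda}{k!}\,\psi(x)^k\sum_{i=1}^k\frac{c_i}{i!}\,\partial_x^iF\Big\rangle.\tag{8}$$

Here $\partial_x=\partial/\partial\psi(x)$ and $c_i=k^{(i)}-\ell^{(i)}$, where $k^{(i)}$ is the falling factorial. In particular $c_1=r$ and $c_2=r(k+\ell-1)$.

We set

$$N=\epsilon^{-a},\qquad w=\theta M^{1-k}=\theta^{\epsilon/d_c},$$

so that $w-1\asymp\epsilon$. Constants may depend on $k,M,J$ and on the orders of moments. They never depend on $\lambda$ or $n_0$, and they are uniform for $d_c/2\le d<d_c$. The meaning of "large $t$" may depend on all parameters. An event holds *with overwhelming probability* if its complement has probability $O(N^{-p})$ for every $p$.

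Besides the Burkholder–Davis–Gundy and Rosenthal inequalities, we use two standard facts [12] about an adapted increasing process $Z$ starting at zero, for integer $p\ge1$:

- If its jumps are at most $c$ and its compensator is $\tilde Z$, then $\|Z\|_p\le C_p(\|\tilde Z\|_p+c)$.
- If its jumps are at most one, and its conditional expected increase after any stopping time is at most $\mu$, then $\|Z\|_p\le p(\mu+1)$. This is Garsia's lemma.

## 3. Renormalization of the Process

### 3.1 The Decay Exponent

Take a level $i$ with $\lambda w^i\ge c\epsilon$, and $k$ particles in one $i$-block. Let $\tau=2\theta^i$, and let $E$ be the event that none of them makes a jump of level above $i$ during a time $\tau$.

With probability at least $c$, the event $E$ occurs and each particle makes a level-$i$ jump in the first half of the interval. They are then independent and uniform in the block. So the expected number of rings in the second half, on $E$, is at least $c\lambda\theta^iM^{i(1-k)}=c\lambda w^i$. Given $E$ and a first such ring, the expected number is at most

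$$1+C\lambda\int_0^\tau p_s(0)^{k-1}ds\le1+C\lambda w^i/\epsilon.$$

Hence $E$ and a ring occur together with probability at least $c\epsilon$.

Call $z$ an $i$-*function* if it is summable, constant on $i$-blocks, and takes values in $[0,1]$. Consider the bound

$$\mathbb E\prod_x(1+z(x))^{\eta(x)}\le C_0\exp\Big(\rho\sum_xz(x)\Big)\quad\text{for all $i$-functions }z.\tag{9}$$

It holds initially with $C_0=1$ and $\rho=n_0$. It is preserved in time, by comparison with free motion.

To improve it, divide the particles of each $i$-block into disjoint $k$-sets and fewer than $k$ leftovers. Put $z'=P_\tau z-\gamma z$, where $\gamma$ is a small multiple of $\epsilon$. This is an $i$-function, because $P_\tau z\ge e^{-2}z$.

After time $\tau$, the factor that a $k$-set contributes to the product is at most that of its free trajectories, with one member omitted on the event just estimated. These upper bounds are independent, and each has mean at most $(1+P_\tau z)^k-c\epsilon z\le(1+z')^k$. A leftover contributes at most $(1+z')e^{\gamma z}$ in mean. Since $\sum z'=(1-\gamma)\sum z$, after time $\tau$ the bound (9) holds with

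$$\rho\ \longrightarrow\ (1-\gamma)\rho+\gamma kM^{-i}.$$

Start at a level with $\lambda w^i\ge c\epsilon$ and wait until $\rho=2kM^{-i}$ is reached. The corresponding bound at level $i+1$ then follows within a further time $C\theta^i/\epsilon$, and so on. Thus at every large time $s$, (9) holds with $\theta^i\asymp\epsilon s$ and $\rho=2kM^{-i}$.

By (6), $p_{\theta^i}(x,\cdot)\le CM^{-i}z_x$ for an $i$-function $z_x$ with $\sum z_x\le CM^i$. Apply (9) at time $s-\theta^i$ to $z=m^{-1}(z_{x_1}+\dots+z_{x_m})$, and let the particles move freely afterwards. This gives

$$\sup\rho_m(s)\le C_m(\epsilon s)^{-md/2}.\tag{10}$$

The case $m=1$ is the upper bound in (2).

For the lower bound, note that an uncrossed block whose initial population is not a multiple of $k$ never becomes empty. For a large block the initial population has this property with probability at least $1/2$. By (7) and (10) we can choose $\theta^b\asymp t$, with constants depending on $d$, so that a $b$-block is crossed before time $t$ with probability at most $1/4$. Then $n(t)M^b\ge1/4$, which proves Theorem 1.

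### 3.2 Renormalization

From now on $\epsilon$ is small. In the *level-$j$ model*, a $k$-set rings at rate $g_j\theta^{-j}$ whenever it lies in one $j$-block. With $j$-blocks as sites and $\theta^j$ as the unit of time, this is the original model with $\lambda=g_j$.

Let $q_j(s)=\sum_x(\Pi_jp_s)(x)^k$, so that $q_j(s)=M^{j(1-k)}q_0(s\theta^{-j})$. We define $g_j$ by

$$\frac{w^j}{g_j}=\frac1\lambda+\int_0^\infty(q_0-q_j)\,ds.\tag{11}$$

The number $\mathcal I=\int_0^\infty(q_0-q_1)\,ds$ is positive by convexity. It is smooth in $\theta$, because the integrand and its $\theta$-derivatives decay exponentially. By scaling, $\int(q_i-q_{i+1})\,ds=w^i\mathcal I$, and therefore

$$\frac1{g_j}=\frac{w^{-j}}\lambda+\frac{1-w^{-j}}{g_*},\qquad g_*=\frac{w-1}{\mathcal I}\asymp\epsilon.\tag{12}$$

Thus $g_j\to g_*$ for every $\lambda$.

Consider $k$ particles in the box, killed at their first ring. Let $-H$ and $-H'$ be their generators in the original and level-$j$ models, and let $-H_0$ be the free generator. We claim that for large $j$ and $C\theta^j\le\tau\le\theta^L$,

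$$\|e^{-\tau H}-e^{-\tau H'}\|_{\rm HS}\le C\,(\theta^L/\tau)\,\zeta,\qquad \zeta=(\theta^j/\tau)^{d/2},\tag{13}$$

where HS denotes the Hilbert–Schmidt norm.

Let $R_0,R,R'$ be the resolvents at $1/\tau$, and let $\Pi=\Pi_j^{\otimes k}$. We have $0\le R,R'\le R_0\le\tau$, while $R_0\le\theta^j$ on the range of $1-\Pi$. The Cauchy–Schwarz inequality bounds the norms of $R(1-\Pi)$ and $R'(1-\Pi)$ by $(\tau\theta^j)^{1/2}\le\tau\zeta$.

For the remaining part, let $\iota$ embed $\ell^2(\Lambda)$ on the diagonal of $\Lambda^k$, and put $\iota'=\Pi\iota$. Then $H=H_0+\lambda\iota\iota^*$. The operator $H'$ commutes with $\Pi$, and on the range of $\Pi$ it equals $H_0+g_jw^{-j}\iota'\iota'^*$. The resolvent identity gives

$$\Pi(R_0-R)\Pi=R_0\iota'D^{-1}\iota'^*R_0,\qquad \Pi(R_0-R')\Pi=R_0\iota'D'^{-1}\iota'^*R_0,\tag{14}$$

with $D=\lambda^{-1}+\iota^*R_0\iota$ and $D'=w^j/g_j+\iota'^*R_0\iota'\ge w^j$.

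Both $D$ and $D'$ are convolutions, and only their action on functions constant on $j$-blocks enters (14). The kernel $p_s^k-(\Pi_jp_s)^k$ is supported in one $j$-block. So on these functions $D-D'$ is the scalar

$$\lambda^{-1}-w^j/g_j+\int_0^\infty e^{-s/\tau}(q_0-q_j)\,ds,$$

computed with the box kernel. By (11) it vanishes if $\tau=L=\infty$.

Removing the constant by which the box kernel exceeds $p_s$ changes this scalar by at most

$$CM^{-L}\int_0^\infty p_s(0)^{k-2}e^{-s\theta^{-j}}ds\le Cw^jM^{j-L}.$$

Removing the factor $e^{-s/\tau}$ changes it by at most

$$C\tau^{-1}\int_0^\infty s\,p_s(0)^{k-1}e^{-s\theta^{-j}}ds\le Cw^j\theta^j/\tau.$$

Hence $|D-D'|\le C\zeta D'$. The second operator in (14) is at most $\tau$, so we conclude that $\|R-R'\|\le C\tau\zeta$.

Now $e^{-\tau H/2}=\Phi(R/\tau)$, where $\Phi(y)=e^{(1-1/y)/2}$ extends from $[0,1]$ to a smooth function of compact support. Writing $\Phi$ as a Fourier integral gives $\|e^{-\tau H/2}-e^{-\tau H'/2}\|\le C\zeta$. Each of these two operators has Hilbert–Schmidt norm at most $(|\Lambda|p_\tau(0))^{k/2}\le C\theta^L/\tau$. Taking the difference of their squares proves (13).

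### 3.3 Calculation Scheme

Fix $J$ and a large $t$. We choose four scales in turn, each differing from $t$ by a power of $N$.

*The box.* Take $\theta^L\asymp tN^{4J+2}$. By (7) and (10), the expected number of crossings of $\Lambda$ before time $t$ is at most $CN(t\theta^{-L})^{1/2}=O(N^{-2J})$. Outside this event we may use the box system.

*The starting time.* Let $\theta^{b_0}\asymp tN^{-J-1}$ and $t_0=tN^{-A_1}$. Let $\mathcal G$ be the event that every $b_0$-block of $\Lambda$ contains at least $N$ particles at time $t_0$.

Divide each $b_0$-block into of order $N^2$ sub-blocks. With overwhelming probability, every $b_0$-block has at least $N$ sub-blocks whose initial population is not a multiple of $k$. If $A_1$ is large, (7) shows that with probability $1-O(N^{-2J})$ no sub-block in $\Lambda$ is crossed before $t_0$. So $\mathbb P(\mathcal G^c)=O(N^{-2J})$.

*The time step.* Cut $[t_0,t]$ into $\lceil N^{A_2}\rceil$ windows of length $\tau$. Take the particles alive in $\Lambda$ at $t_0$, and run them in both the original and the level-$j$ model. For each window, record the final positions of all free trajectories and the $k$-sets that ring. If at most one set rings per window, these records determine the survivors, by the same random rule in both models.

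Given the positions $x$ at the start of a window, the law of the final positions on the event that the set $I$ rings is $(P_\tau^{\otimes k}-e^{-\tau H})(x_I,\cdot)$ times the free kernel of the other particles. So the laws of the two records differ in total variation by at most

$$C\sum_I\big\|(e^{-\tau H}-e^{-\tau H'})(x_I,\cdot)\big\|_1+C\sum_{I\ne I'}(\mathbb P_x+\mathbb P'_x)(I\text{ and }I'\text{ ring}).\tag{15}$$

The bound (10) at time $t_0$ is preserved by free motion. In the expectation of (15) we may therefore replace each sum by a single term with independent uniform positions, at the cost of a factor $N^{C_1}$. Here $C_1$ depends on the choices already made, but not on $A_2$ or $j$.

For the second sum take $\theta^i\asymp\tau$. During a window, each particle's displacement visits at most one plus a Poisson number of $i$-blocks, with bounded mean. Given the displacements, a ring of $I$ imposes $k-1$ equations on the initial $i$-blocks, and a ring of $I'$ imposes at least one more. The probability is thus at most $CM^{k(i-L)}\le C(\tau/t)^{kd/2}$. Since $kd/2>1+a/2$, the total over all windows is $O(N^{-2J})$ for large $A_2$.

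*The cutoff.* Write $\log_\theta t=j+T+\phi$, with $T$ an integer and $0\le\phi<1$, and suppose that

$$A\ln N\le T\le3A\ln N.$$

The uniform average of the first norm in (15) is at most the Hilbert–Schmidt norm (13). For a large constant $A\ge1$, its total contribution is also $O(N^{-2J})$.

Define the *coarse system* to be the level-$j$ model in the box, started at $t_0$ from the true configuration conditioned on $\mathcal G$. We have shown that its population at time $t$ agrees in law with the true population of $\Lambda$, up to $O(N^{-2J})$ in total variation.

The argument of section 3.1 continues from time $t_0$ in the coarse system, with $C_0=2$, so (10) holds for it as well. The Cauchy–Schwarz inequality then gives

$$t^{d/2}n(t)=\hat t^{\,d/2}\,\hat n+O(N^{1-J}),\qquad \hat t=\theta^{T+\phi},\tag{16}$$

where $\hat n$ is the final mean density of the coarse system in its own units.

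Until the end of section 4.1 we work in the coarse system and in those units, dropping the hats. Put $\kappa=g_j/k!\asymp\epsilon$. All scales are now bounded by powers of $N$, so $s^\epsilon\asymp1$ and

$$p_s(0)\le C(1+s)^{-a},\qquad \rho_m(s)\le C_m\bar n(s)^m,\qquad \bar n(s)=\Big(\frac a{r\kappa s}\Big)^a\asymp Ns^{-a}.\tag{17}$$

The moment bound holds for $t_0\le s\le t$.

### 3.4 The Classical Density

Let $\delta=1/(100k)$, $h=N^{-1/2}$ and $t_1=tN^{-J}$. For $s\in[t_1/2,t]$ put

$$s_0=sN^{-6k\delta},\qquad \sigma=hs_0,\qquad \nu=\bar n(s_0),\qquad u_v=P_\sigma\eta_v.$$

We show that for every $p$,

$$\|u_s(x)/\bar n(s)-1\|_p\le C_pN^{-\delta}.\tag{18}$$

Let $\bar u$ solve $\partial_v\bar u=\Delta\bar u-r\kappa\bar u^k$ with $\bar u_{s_0}=u_{s_0}$. The appendix proves

$$\|u_s(x)-\bar u_s(x)\|_p\le C_p(s/s_0)^2h^{1/2}\nu\le C_pN^{-1/10}\bar n(s).\tag{19}$$

It remains to show that $\bar u$ forgets its initial data. For this we must exclude large empty regions at time $s_0$.

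Take a $b$-block $B$ with $\theta^b\asymp s_0N^{3\delta}$, and let $X=N^{1-\delta}$. Because of $\mathcal G$, the block holds at least $N$ particles at $t_0$. By (17), the compensator of its crossings during $[t_0,s_0]$ has $L^p$ norm at most

$$C(M/\theta)^b\int_0^{s_0}\bar n(v)\,dv\le CXN^{-\delta/2}.$$

So with overwhelming probability there are at most $X/10$ crossings.

From the first time the population of $B$ is at most $X$, list the first $2X$ distinct particles that are present in $B$. Let $Z$ count the subsequent reactions, up to $s_0$, among particles already listed.

Each $k$-set of the list is completed at a stopping time. A time $v$ after any later stopping time, it occupies one site with probability at most $p_v(0)^{k-1}$. The conditional expected increase of $Z$ after any stopping time is therefore at most $CX^k\kappa\ln N\le CXN^{-\delta}$. By Garsia's lemma, $Z\le X/(10k)$ with overwhelming probability.

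If both events hold, every visitor to $B$ is listed, and its population at $s_0$ is at least $X-k-X/10-kZ\ge X/2$. A union bound over blocks and sites, using also (17), gives with overwhelming probability

$$\min\Pi_b\eta_{s_0}\ge cN^{-3\delta}\nu,\qquad \max u_{s_0}\le N^\delta\nu.$$

Let $U_v$ be the spatially constant solution starting from $N^\delta\nu$ at time $s_0$. Then $(U_v/U_{s_0})P_{v-s_0}u_{s_0}$ is a subsolution. At $v=s_0+\theta^b$ the first factor is at least $cN^{-3\delta}$. By (6), the second is at least $c\min\Pi_b\eta_{s_0}$. Hence $\bar u\ge cN^{-6\delta}\nu$ at that time.

Comparison with constant solutions now gives

$$\bar n\big(s+Cs_0N^{6(k-1)\delta}\big)\le\bar u_s\le\bar n(s-s_0).$$

Both sides equal $\bar n(s)(1+O(N^{-6\delta}))$, and the upper bound holds without any exceptional event. With (19) this proves (18).

## 4. Density Calculation

### 4.1 Loop Expansion

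Write $\psi=\bar n(1+\varphi)$ and $e_s(x_1,\dots,x_m)=\langle\varphi(x_1)\cdots\varphi(x_m)\rangle$, with $e=1$ for $m=0$. Since $r\kappa\bar n^{k-1}=a/s$, equation (8) becomes

$$e_s=\Big(\frac{s'}s\Big)^mP^{\otimes m}_{s-s'}e_{s'}-a\int_{s'}^s\frac{dv}v\Big(\frac vs\Big)^mP^{\otimes m}_{s-v}\,(\mathcal Te_v+\mathcal Ce_v),\tag{20}$$

where

$$\mathcal Te=\sum_{l=1}^m\sum_{i=2}^k\binom ki\Big\langle\varphi(x_l)^i\prod_{l'\ne l}\varphi(x_{l'})\Big\rangle,$$

$$\mathcal Ce=\sum_{2\le|I|\le k}\frac{c_{|I|}}r\,\bar n^{1-|I|}\,\mathbf 1[x_l=x_I\ \text{for all }l\in I]\,\Big\langle(1+\varphi(x_I))^k\prod_{l\notin I}\varphi(x_l)\Big\rangle.$$

Here $I$ runs over subsets of the arguments, and $x_I$ is their common site.

Iterating (20) produces chains of two kinds of steps. A *tree step* $\mathcal T$ increases the number of arguments. A *contact step* with $|I|=i$ decreases it by at most $i$, and is assigned the *order* $i-1$. In the supremum norm a tree step costs $C\ln(s/s')$. For $t_1/2\le s'<s\le t$, a contact step costs at most

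$$C\int_{s'}^s\frac{dv}v\,\bar n(v)^{1-i}p_{s-v}(0)^{i-1}\le CN^{1-i}\ln N.\tag{21}$$

Neither estimate uses the damping factor $(v/s)^m$. If one factor $v/s$ is kept, the lower limit can be taken to be zero, and each step costs at most $C\ln N$ times $N^{-\text{order}}$.

By (17), $|e_s|\le C_m$. We first improve this to

$$|e_s(x_1,\dots,x_m)|\le C_mN^{-\delta m/4},\qquad t_1\le s\le t.\tag{22}$$

Choose $s'$ so that $s=s'+\sigma$, where $\sigma$ is the smoothing time attached to $s'$ in section 3.4, and iterate (20) on $[s',s]$. Every step now costs $O(N^{-1/2})$ and involves at most $k$ of the original arguments. Chains of $\lceil m/2k\rceil$ steps are therefore $O(N^{-m/4k})$.

A shorter chain reaches time $s'$ with a set $U$ of at least $m/2$ arguments acted on only by $P_\sigma$. Expanding the other factors $\varphi=\psi/\bar n-1$, it suffices to show that at time $s'$

$$\bar n^{-b}\Big\langle\psi(y_1)\cdots\psi(y_b)\prod_{l\in U}P_\sigma\varphi(x_l)\Big\rangle=O(N^{-\delta|U|/2}).$$

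Put $f_l=p_\sigma(x_l,\cdot)/\bar n$, which is at most $N^{-1/2}$, and write $\eta(f)=\sum_x\eta(x)f(x)$. By inclusion–exclusion, the bracket is the expectation of the number of ordered tuples of distinct particles at $y_1,\dots,y_b$, multiplied by

$$\sum_{\mathcal P}\ \prod_{\{l\}\in\mathcal P}\big(\eta'(f_l)-1\big)\prod_{V\in\mathcal P,\ |V|\ge2}(-1)^{|V|-1}(|V|-1)!\ \eta'\Big(\prod_{l\in V}f_l\Big).$$

Here $\mathcal P$ runs over partitions of $U$, and $\eta'$ is the configuration with those $b$ particles removed.

By (18), with overwhelming probability each singleton factor is $O(N^{-\delta/2})$ and each other factor is $O(N^{-|V|/4})$. The expected number of tuples is $O(\bar n^b)$. The exceptional event is negligible, since all the variables have moments bounded by powers of $N$. This proves (22).

Now start with $m=1$ at time $t$, and iterate (20) on $[t_1,t]$ to a fixed depth $D$. A chain of $D'$ steps and total order $Q$ ends with at least $1+D'-3Q$ arguments. There are three possibilities:

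- The chain reaches time $t_1$. Its damping factors multiply to at most $t_1/t=N^{-J}$.
- The chain is unfinished after $D$ steps. Either $Q\ge J$, or it has at least $D-3J$ arguments. By (21) and (22) it is $O(N^{-J}\ln^DN)$ if $D=3J+4J/\delta$.
- The chain terminates at $m=0$. There are finitely many such chains of each order, since $D'\le3Q$.

In the terminating chains we may extend the time integrals to zero. This only adds terms with a damping factor $t_1/t$. We may also use the infinite-lattice kernel. Indeed, telescoping each product of kernels and taking the difference in $\ell^1$ gives a factor $t\theta^{-L}\le N^{-J}$.

Let $\kappa^{aQ}F_Q(t)$ be the sum of the resulting chains of order $Q$. The function $F_Q$ does not depend on $\kappa$, and we have proved

$$\rho_1(t;x)=\bar n(t)\Big[1+\sum_{Q=1}^{J-1}\kappa^{aQ}F_Q(t)+O(N^{-J}\ln^CN)\Big].\tag{23}$$

### 4.2 Removal of the Cutoff

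We return to the original units and put $y=\epsilon^a=1/N$. At fixed $\epsilon$ and $T$, the limit $t\to\infty$ sends $j\to\infty$, and hence $\kappa\to g_*/k!$ by (12). Equations (16) and (23) show that $y\,t^{d/2}n(t)$ is eventually within $Cy^JT^C$ of

$$S=y\,\hat t^{\,d/2}\,\bar n(\hat t)\Big[1+\sum_{Q<J}\kappa^{aQ}F_Q(\hat t)\Big],\qquad \kappa=g_*/k!,\quad \hat t=\theta^{T+\phi}.$$

This expression no longer contains $\lambda$ or $n_0$.

At fixed $T+\phi$, the prefactor and each $F_Q$ are smooth in $\epsilon\in[0,1/T]$, with derivatives bounded by powers of $T$. To see this, rescale all times by $\hat t$. For $i\ge1$, the weight of $\Pi_i$ in $P_{\hat ts}$ is $e^{-u}-e^{-\theta u}$, where $u=s\theta^{T+\phi-i}$. Its $m$th derivative is at most $C(T+i)^m\min(u,e^{-u/2})$. For $i=0$ the bound is $CT^me^{-u/2}$. The differentiated kernels thus obey the $\ell^1$ and supremum bounds used in (21), up to a factor $CT^m$.

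Also $\kappa^a/y$ is a smooth positive function of $\epsilon=y^{k-1}$. Let $b_m(T+\phi)$ be the Taylor coefficients of $S$ in $y$. They are continuous in $T+\phi$, and for $m<J$ they do not depend on $J$. We obtain

$$\limsup_{t\to\infty}\Big|y\,t^{d/2}n(t)-\sum_{m<J}b_m(T+\phi)\,y^m\Big|\le Cy^JT^C\tag{24}$$

whenever $A\ln N\le T\le3A\ln N$.

The true density does not depend on $T$, and this forces the coefficients to converge. Put $y_T=e^{-T/2A}$. For large $T$ and every $y\in[y_T,2y_T]$, both $T$ and $T+1$ are allowed in (24). Every phase $\phi$ recurs at arbitrarily large times. So the polynomial

$$\sum_{m<J}\big[b_m(T+1+\phi)-b_m(T+\phi)\big]y^m$$

is $O(y_T^JT^C)$ throughout this interval, uniformly in $\phi$. Rescale $y$ by $y_T$ and use the equivalence of norms on polynomials of fixed degree. The $m$th coefficient is then $O(y_T^{J-m}T^C)$.

These bounds are summable in $T$, so there are functions $\alpha_m$ with

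$$|b_m(T+\phi)-\alpha_m(\phi)|\le Cy_T^{J-m}T^C.\tag{25}$$

The convergence is uniform, and $b_m$ depends only on $T+\phi$. Hence $\alpha_m$ is continuous and periodic.

Given a small $y$, choose $T$ with $y_T\le y\le2y_T$, and insert (25) in (24). The error is $O(y^J\ln^C(1/y))$. Using this with $J+2$ in place of $J$, and moving the last term into the error, gives (3).

### 4.3 The First Two Amplitudes

Since $\epsilon=y^{k-1}$ and $k\ge3$, the coefficients $b_0$ and $b_1$ are found by setting $\epsilon=0$ in the smooth factors.

By (12), $\epsilon/g_*\to2a\mathcal I/\ln\theta_c$. At $d=d_c$ we have $\mathcal I=\lim_{S\to\infty}\int_{S/\theta_c}^Sq_0\,ds$, so $\mathcal I/\ln\theta_c=\mathcal B$. Substituting in $\bar n$ gives (4).

There is one chain of order one: a tree step from one argument to two, followed by a pair contact. It gives

$$\bar n(t)\kappa^aF_1(t)=\frac{ka(k+\ell-1)}2\int_0^t\frac{ds}t\int_0^s\frac{dv}v\Big(\frac vs\Big)^2\Big(\frac vt\Big)^ap_{2(s-v)}(0),\tag{26}$$

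and $\alpha_1(\phi)$ is the limit of $t^a$ times (26) along $t=\theta_c^{T+\phi}$.

From (6), $p_s(0)=(1-M^{-1})\sum_{i\ge0}M^{-i}e^{-s\theta_c^{-i}}$. Extending the sum to all integers adds an integrable function of $s$, which changes (26) by $O(1/t)$. By Poisson summation the extended sum equals

$$\frac{1-M^{-1}}{\ln\theta_c}\sum_{n\in\mathbb Z}\Gamma(z_n)\,s^{-z_n}.$$

A term $s^{-z}$ in $p_s(0)$ contributes $(2t)^{-z}B(2+a,1-z)/(1+a-z)$ to the double integral, where $B$ is the beta function. The reflection formula for $\Gamma$ then gives (5). This completes the proof of Theorem 2.

## 5. Summary and Comparison with Euclidean Space

For every $k\ge3$ and $\ell<k$ we have exhibited a translation-invariant particle system below the critical dimension in which Lee's predictions hold. The exponent is exact throughout $0<d<d_c$. The expansion of the amplitude exists to all orders, contains no powers of $\ln\epsilon$, and is asymptotic to the true density.

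As a check, we may formally insert the Euclidean kernel in (4) and (26). Then $\mathcal B=k^{-a}/4\pi$ and $p_s(0)=(4\pi s)^{-a}$, which gives

$$\alpha_0=\Big(\frac{a^2\,k!}{2\pi r\,k^a}\Big)^a,\qquad \alpha_1=\frac{\pi k^2(k+\ell-1)}{4(k-1)^3\sin(\pi a)}\,(8\pi)^{-a}.\tag{27}$$

The first is Lee's leading term for general $k$ and $\ell$. For $k=3$ and $\ell=0$ the second equals $9\sqrt{2\pi}/64$, in agreement with (1). It extends that term to all $k\ge3$ and $\ell<k$, in the same formal sense as (1).

The theorems concern the hierarchical lattice and do not cover $k=2$. Also, (3) shows that two systems with different $\lambda$ or $n_0$ have amplitudes that differ by less than every power of $\epsilon$. We have not proved that they are exactly equal at fixed $\epsilon$, and we make no claim that the series converges.

## Appendix A. Fluctuations about the Classical Density

We prove (19), in the notation of section 3.4. All times lie in $[s_0,s]$, so $\rho_m\le C_m\nu^m$. Put $\xi=\sigma^{-a}/\nu$, so that $\xi\le CN^{-3/4}\le Ch$. Since $\kappa\nu^{k-1}\sigma\asymp h$, (17) gives

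$$\kappa\nu^{k-i}\int_0^\sigma p_v(0)^{i-1}dv\le Ch,\qquad 1\le i\le k.\tag{28}$$

Call a deterministic function $F\ge0$ a *weight* if $\sum F\le1$ and $F\le C\xi\nu$. The kernel $p_v(x,\cdot)$ is a weight for $v\ge\sigma/2$. The moment bounds give $\|\eta_v(F)\|_p\le C_p\nu$.

**Reactions in one window.** Let $\tilde\eta$ be the free evolution of $\eta_v$, and let $F_{v'}$ be weights. Then

$$\Big\|\kappa\int_v^{v+\sigma}\sum_yF_{v'}(y)\,\tilde\eta_{v'}(y)^{(k)}\,dv'\Big\|_p\le C_ph\nu.\tag{29}$$

To see this, expand the $p$th power, order the times, and classify the terms by which particles recur. The first appearance of a particle gives a factor $C\nu$. Each later appearance gives a transition probability from the previous one.

Now integrate out the latest point. If all its particles are new, this gives $C\kappa\nu^k\sigma\le Ch\nu$. If $i\ge1$ of them are old, bound $F$ by $C\xi\nu$, use one transition probability for the spatial sum, and bound the others by $p(0)$ at the last time gap. By (28) this gives $C\xi\nu h$. Repeating the step $p$ times proves (29).

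**The local reaction rate.** Let $\mathcal F_v$ be the history up to time $v$. We claim that

$$\big\|\mathbb E[\eta_{v+\sigma}(x)^{(k)}\mid\mathcal F_v]-u_v(x)^k\big\|_p\le C_ph\nu^k.\tag{30}$$

With $\tilde\eta$ in place of $\eta$, the only error comes from requiring distinct particles, and it is at most $C\xi\nu\,u_v(x)^{k-1}$.

A free $k$-tuple at $x$ fails to be alive only if some member has taken part in a ring. The tuples in which $i\ge1$ members share that ring contribute at most

$$Cu_v(x)^{k-i}\;\kappa\int_0^\sigma\sum_yp_{\sigma-v'}(y,x)^i\,\mathbb E[\tilde\eta_{v+v'}(y)^{(k)}\mid\mathcal F_v]\,dv'.$$

For $v'\le\sigma/2$, (29) and Jensen's inequality bound the $L^p$ norm of $\kappa$ times the integral by $Ch\nu^i$. For $v'>\sigma/2$, the conditional expectation is at most $(P_{v'}\eta_v(y))^k$, and (28) gives the same bound. Hölder's inequality now yields (30).

**The evolution equation.** Let $\mathcal R$ be the space-time point measure of reactions. Its compensator is $\kappa\,\eta_v(y)^{(k)}dv$. For $s'\le s$,

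$$u_{s'}=P_{s'-s_0}u_{s_0}+\mathcal M-r\int_{s_0}^{s'}P_{s'+\sigma-v}\,\mathcal R(dv).$$

Here $\mathcal M$ is the sum of the martingales of the individual trajectories, each stopped at the particle's death. Its quadratic variation is at most that of the unstopped sum. Given $\mathcal F_{s_0}$, the unstopped sum consists of independent centred terms bounded by $C\xi\nu$. The Burkholder–Davis–Gundy and Rosenthal inequalities give $\|\mathcal M(x)\|_p\le C_p\xi^{1/2}\nu$.

Cut the last integral into at most $s/\sigma+1$ windows of length at most $\sigma$. By (29) and the compensator inequality, each has $L^p$ norm $O(h\nu)$. Discard the first window. In the others, subtract $\kappa\,\mathbb E[\eta_v^{(k)}\mid\mathcal F_{v-\sigma}]\,dv$ from $\mathcal R(dv)$.

The even windows then form martingale differences of norm $O(h\nu)$, and so do the odd ones. Their total is $O((s/\sigma)^{1/2}h\nu)$. By (30), replacing the conditional expectation by $u_{v-\sigma}^k$ costs $O((s/s_0)h\nu)$. Shifting $v$ by $\sigma$ and restoring one final window, we obtain

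$$u_{s'}=P_{s'-s_0}u_{s_0}-r\kappa\int_{s_0}^{s'}P_{s'-v}u_v^k\,dv+W_{s'},\qquad \|W_{s'}(x)\|_p\le C_p\frac s{s_0}h^{1/2}\nu.\tag{31}$$

Finally, $Y=u-\bar u-W$ vanishes at $s_0$ and solves

$$\partial_vY=\Delta Y-V(Y+W),\qquad V=r\kappa\sum_{i=0}^{k-1}u^i\,\bar u^{k-1-i}\ge0.$$

The maximum principle gives $|Y_s|\le\int_{s_0}^sP_{s-v}(V_v|W_v|)\,dv$. Since $\bar u_v\le P_{v-s_0}u_{s_0}$, we have $\|V_v(x)\|_p\le C_p/s_0$. Hölder's inequality and (31) give (19).
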